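\documentclass[final,1p,times,authoryear]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\numberwithin{equation}{section}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\re}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\D}{\nabla}
\newcommand{\vr}{\varrho}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\ort}{\mathrm{Orth}_+}
\biboptions{round}

\begin{document}
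\begin{frontmatter}
\title{Nonuniqueness at Arbitrarily Small Loads\\ in Mixed Problems of Nonlinear Elastostatics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that the energy minimizer of a mixed displacement/traction problem can fail to be unique at every sufficiently small nonzero load. This happens when a ball, or any smooth solid of revolution, of generalized neo-Hookean material is twisted by two bonded grips. At twist angle $t$, every axisymmetric deformation exceeds the infimum of the energy by at least $ct^4$. Hence minimizers, which exist under Ball's hypotheses, come in continuous families. A prism in anti-plane shear has infinitely many inequivalent equilibria at every nonzero load.
\end{abstract}
\end{frontmatter}

\section{Introduction}

\cite{ks} proved that a star shaped elastic body with affine boundary displacements has only one classical equilibrium, under suitable convexity hypotheses. \cite{ro} obtained analogous theorems for the mixed problem, where displacements are given on a part $\cD$ of the boundary and tractions on the remainder $\cL$. Behind these results lies the question of how much of Kirchhoff's uniqueness theorem survives in finite elasticity. Buckling rules out uniqueness at large loads, but one expects it at small ones.

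For the displacement problem this expectation is well founded. The implicit function theorem gives a smooth solution for small data, and for broad classes of materials it is the only energy minimizer (\cite{zh}, \cite{ma}). When $\cD$ and $\cL$ meet, the linear solution generally has unbounded strain and this method breaks down; see \citet[Chapter 6]{ci} and \cite{b2}. Minimizers still exist (\cite{b}), and their rescaled displacements converge to the linear solution (\cite{dnp}, \cite{add}). To our knowledge it has not been decided whether they are unique at small loads.

Here we show that they need not be, even for a ball made of a standard model of rubber. We study two problems. In both, $\cL$ is traction free, $t$ is the load parameter, and $g\ge0$ is a fixed smooth function that vanishes near one junction of $\cD$ with $\cL$, but not on all of $\cD$.

\begin{problemA}
Given $t\in\re$ and $\ell>0$, minimize the stored energy per period of a prism $\Sigma\times\re$, among deformations $y$ such that $y(x)-x$ is $\ell$-periodic in $x_3$ and
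$$y(x)=x+tg(x_1,x_2)e_3\quad\forall x\in\cD=\cD_0\times\re .$$
\end{problemA}

\begin{problemB}
Given $t\in\re$, minimize the stored energy of a smooth solid of revolution $\Om$, among deformations $y$ such that
$$y(x)=R_{tg(x)}\,x\quad\forall x\in\cD,$$
where $R_\theta$ is the rotation by $\theta$ about the axis, and $g$ and $\cD$ are rotation invariant.
\end{problemB}

The torsion test is the case of Problem B where $\cD$ consists of two caps, one held fixed and the other turned by the angle $t$. The materials, specified in Section \ref{s2}, may be compressible or incompressible. They include the neo-Hookean, Arruda--Boyce and hardening power-law materials. Our main result is Theorem \ref{main}: \emph{for all small $t\ne0$, every axisymmetric deformation in Problem B has energy at least $ct^4$ above the infimum.} Thus no minimizer is axisymmetric, and rotating any one of them yields a continuum of others.

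The mechanism is identified in Section \ref{s3}. However small the load, the amount of shear on the free surface is unbounded near the junction, so the surface is unstable to wrinkling there. This settles Problem A for every $t\ne0$ (Theorem \ref{tA}).

Problem B is harder, because torsion also moves material in the meridian planes (the Poynting effect). The best axisymmetric deformation is not explicit, and we have no regularity theory for it. Moreover, the Poynting effect changes the energy at order $t^4$, the same order as the gain that we can guarantee from wrinkling. In Section \ref{s4} we study pure twists, and use the Eshelby tensor to show that their shear is large in a zone of radius at least $ct^2$. In Section \ref{s5} we compute the least axisymmetric energy up to $o(t^4)$, and show that the Poynting correction and the gain from wrinkling can be realized together. Section \ref{s6} contains examples and a discussion of the hypotheses.

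Several ingredients are classical. Surface instability is due to \cite{bi}; for its occurrence in shear see \cite{de}, and for its relation to energy minimization see \cite{bm} and \cite{ss}. Singular anti-plane shear fields in such materials were studied by \cite{kn}. Our linearization argument follows \cite{dnp}; see \cite{js} for incompressible materials. We note that \cite{sis} and \cite{sp}, in the tradition of \cite{jo}, prove uniqueness theorems that cover the mixed problem. They assume pointwise bounds on the equilibria, which are not available at a junction. Our results show that smallness of the load cannot replace such bounds.

\section{Preliminaries}\label{s2}

We write $\ort$ for the rotation group and $\D^su$ for the symmetric part of $\D u$. Positive constants $c$, $C$ do not depend on $t$.

\begin{definition}\label{mat}
A stored energy function is of \emph{generalized neo-Hookean type} if, for $\det F>0$,
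$$W(F)=\Psi(Q(F))+H(\det F),\qquad Q(F)=|F|^2-3-2\log\det F,$$
where $\Psi$ and $H$ satisfy the following.

(i) $\Psi\in C^\infty([0,\infty))$, $\Psi(0)=0$, $\Psi'(0)=1$, and for some $p\ge2$,
\begin{equation}\label{gr}
c(1+s)^{p/2-1}\le\Psi'(s)\le C(1+s)^{p/2-1},\qquad 0\le\Psi''(s)\le C(1+s)^{p/2-2}.
\end{equation}

(ii) $H\ge0$ and $H(1)=0$. Either $H$ is finite, continuous and $C^2$ near $1$, and we set $\kappa=H''(1)$; or $H(J)=\infty$ for $J\ne1$ (the incompressible case), and we set $\kappa=0$.
\end{definition}

Throughout, $W$ is of this type. It is frame indifferent and isotropic. In terms of the principal stretches,
\begin{equation}\label{Qd}
Q(F)=\sum_i(\lambda_i^2-1-2\log\lambda_i)\ge\sum_i(\lambda_i-1)^2=\dist^2(F,\ort).
\end{equation}
For a vector $\ga$ let $a=\Psi'(|\ga|^2)\ge1$ and $m=a|\ga|^2$. By \eqref{gr}, both $m$ and $\Psi(|\ga|^2)$ are comparable to $|\ga|^2+|\ga|^p$, and
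\begin{equation}\label{am}
(a-1)(1+|\ga|)\le Cm .
\end{equation}

A \emph{deformation} is a map $y\in W^{1,p}$ with $\det\D y>0$ a.e. Its energy is $E(y)=\int W(\D y)dx$. We say that \emph{Ball's hypotheses} hold if $p>3$ and $H$ is convex, which includes the incompressible case. Then $W$ is polyconvex and coercive, and minimizers exist (\cite{b}). They also exist under the constraint $\int\det\D y\,dx\le|y(\Om)|$, which prohibits interpenetration (\cite{cn}).

Suppose that the material is incompressible, or that
\begin{equation}\label{Hg}
H\in C^1,\qquad |JH'(J)|\le C(1+H(J)).
\end{equation}
Composing a minimizer $y$ with the flow of a vector field $v$ gives the equilibrium equations and the null traction condition in spatial form (\citet[Theorem 2.4]{b2}):
\begin{equation}\label{eq}
\int K(\D y)\cdot(\D v)(y)\,dx=0,\qquad K(F)=2\Psi'(Q(F))(FF^T-I)+JH'(J)I .
\end{equation}
Here $J=\det F$, and $v$ is any smooth field with bounded derivatives that vanishes on $y(\cD)$. In the incompressible case $\diver v=0$ and the last term of $K$ is omitted. We call solutions of \eqref{eq} \emph{weak equilibria}.

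In Problem B, $\Om\subset\re^3$ is a bounded connected open set with $C^\infty$ boundary, invariant under the rotations $R_\theta$ about the $x_3$ axis. The set $\cD\subset\partial\Om$ is a finite union of closed caps, bands of positive width and whole components of $\partial\Om$, and $\cL=\partial\Om\setminus\cD$. We fix a circle $\Gamma$ along which $\cD$ and $\cL$ meet. The function $g\in C^\infty(\re^3)$ is invariant and nonnegative, vanishes near $\Gamma$, and does not vanish identically on $\cD$. A vector field is \emph{axisymmetric} if $u(R_\theta x)=R_\theta u(x)$ for all $\theta$. Let $H^1_\cD$ consist of the fields in $H^1(\Om,\re^3)$ that vanish on $\cD$.

\begin{lemma}\label{rig}
If $\Phi(x)=x+u(x)$ with $u\in H^1_\cD$ and $\det\D\Phi>0$ a.e., then $\int_\Om|\D u|^2dx\le C\int_\Om Q(\D\Phi)dx$.
\end{lemma}
\begin{proof}
Let $d^2=\int_\Om Q(\D\Phi)dx$. By \eqref{Qd} and the rigidity estimate of \citet[Theorem 3.1]{fjm}, there is $R\in\ort$ with $\|\D\Phi-R\|_2\le Cd$. The Poincar\'e and trace inequalities give $\|(I-R)x-x_0\|_{L^2(\cD)}\le Cd$ for some $x_0$. Since $\cD$ has positive area, this controls $I-R$ on a plane. As $R$ is a rotation, $|I-R|\le Cd$.
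\end{proof}

\begin{lemma}\label{den}
Every axisymmetric $w\in H^1_\cD$ is the limit in $H^1(\Om)$ of axisymmetric fields in $C_c^\infty(\re^3\setminus\cD)$. If $\diver w=0$, these can be chosen divergence free near $\bar\Om$.
\end{lemma}
\begin{proof}
Averaging over rotations reduces the claim to the one without symmetry. Approximation by fields $w_k\in C_c^\infty(\re^3\setminus\cD)$ is standard, as $\cD$ is bounded by smooth curves.

Suppose $\diver w=0$. Push $\cL$ outward along the normal, by a small smooth function that vanishes exactly on $\cD$. This gives a smooth domain $\Om'\supset\Om\cup\cL$ with $\cD\subset\partial\Om'$. After a cut-off we may assume $w_k\in C_c^\infty(\Om')$. Choose smooth $\zeta_k$, equal to $1$ near $\bar\Om$, such that $f_k=\zeta_k\diver w_k\to0$ in $L^2(\Om')$. Fix $\varphi\in C_c^\infty(\Om'\setminus\bar\Om)$ with integral $1$. Bogovskii's theorem (\citet[Theorem III.3.1]{ga}) gives $z_k\in C_c^\infty(\Om')$ with $\diver z_k=f_k-\varphi\int f_k$ and $z_k\to0$ in $H^1$. The fields $w_k-z_k$ are as required.
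\end{proof}

\section{The Anti-Plane Shear Problem}\label{s3}

Let $B_r^+=\{\xi\in\re^2:|\xi|<r,\ \xi_2>0\}$, with polar coordinates $(r,\vartheta)$. The parts of its diameter where $\xi_1<0$ and $\xi_1>0$ will be called the clamped side and the free side.

\begin{definition}
A \emph{junction field} is a function $U\in W^{1,p}(B_1^+)$ such that $U\ge0$, $U\not\equiv0$, $U=0$ on the clamped side, and
\begin{equation}\label{aps}
\int_{B_1^+}\Psi'(|\D U|^2)\D U\cdot\D\varphi\,d\xi=0
\end{equation}
for all $\varphi\in W^{1,p}$ that vanish on the clamped side and near the semicircle.
\end{definition}

\begin{lemma}\label{unb}
A junction field is smooth up to the free side. There $U_{,2}=0$, and $U_{,1}$ is unbounded above.
\end{lemma}
\begin{proof}
The even extension of $U$ in $\xi_2$ is a weak solution in the unit disc slit along $\{\xi_1\le0,\ \xi_2=0\}$. By \eqref{gr} and the regularity theory for scalar variational problems (\citet[Chapters 4, 5]{lu}), it is smooth there. Hence $U_{,2}=0$ on the free side, and
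$$A\cdot\D^2U=0,\qquad A=I+\frac{2\Psi''}{\Psi'}\D U\otimes\D U,\qquad I\le A\le\Lambda I,$$
for a constant $\Lambda$. By the strong maximum principle, $U>0$ in the slit disc.

We use a barrier in a sector wider than a half-plane; compare \cite{mil}. Let $h=\xi_1+r/2$ and $V=h^{1+\eps}r^{-2\eps}$, with $0<\eps<1/(30\Lambda)$. In the sector $|\vartheta|<2\pi/3$ we have $0<h\le3r/2$ and $A\cdot\D^2h\ge1/(2r)$. Writing $|P|_A^2=P\cdot AP$, a computation gives
\begin{align*}
\frac{A\cdot\D^2V}{V}&=(1+\eps)\frac{A\cdot\D^2h}{h}+\eps(1+\eps)\Bigl|\frac{\D h}{h}-\frac{2\D r}{r}\Bigr|_A^2-4\eps\frac{|\D r|_A^2}{r^2}-2\eps A\cdot\D^2\log r\\
&\ge\frac{1/3-6\eps\Lambda}{r^2}>0 .
\end{align*}
Now $V$ tends to $0$ on the sides and at the vertex of the sector, while $U$ has a positive minimum on its closed arc $r=1/2$. The maximum principle gives $U\ge cV$ in the sector for $r\le1/2$. Thus on the free side
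\begin{equation}\label{low}
U(\xi_1,0)\ge c\,\xi_1^{1-\eps}\quad\text{for }0<\xi_1\le1/2 .
\end{equation}
Integrating along semicircles from the clamped side, we find
$$\int_0^1U(\xi_1,0)^2\,\frac{d\xi_1}{\xi_1}\le\pi\int_{B_1^+}|\D U|^2d\xi<\infty .$$
So $U(\xi_1,0)\to0$ along a sequence $\xi_1\to0$. A bound $U_{,1}\le k$ would then imply $U(\xi_1,0)\le k\xi_1$, contrary to \eqref{low}.
\end{proof}

Next we record a version of Biot's instability. Let $\re^3_+=\{\xi\in\re^3:\xi_2>0\}$. For $\ga\perp e_3$ put $G=I+e_3\otimes\ga$ and $B=GG^T$, and for a tensor $M$ define
$$q(\ga,M)=\Psi'(|\ga|^2)\bigl(|MG|^2+\tr(M^2)\bigr)+2\Psi''(|\ga|^2)(B\cdot M)^2 .$$

\begin{lemma}\label{biot}
For every sufficiently large $k$ there is a divergence free $v\in C_c^\infty(\re^3,\re^3)$ with $\int_{\re^3_+}q(ke_1,\D v)d\xi<0$.
\end{lemma}
\begin{proof}
When $\ga=ke_1$, a rotation of coordinates about $e_2$ gives $B=\mathrm{diag}(\sigma,1,1/\sigma)$, where $\sigma+1/\sigma=2+k^2$ and $\sigma\to0$ as $k\to\infty$. Note that $|MG|^2=\tr(MBM^T)$, and that $\nu=\sup2\Psi''/\Psi'$ is finite. Take
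$$v=\eta(\xi_3/L)\,(\chi_{,2},-\chi_{,1},0),\qquad\chi\in C_c^\infty(\re^2),\quad\eta\in C_c^\infty(\re),\quad\textstyle\int\eta^2=1 .$$
As $L\to\infty$, the integral of $q$ divided by $L\Psi'(k^2)$ has limit at most
$$\int_{\xi_2>0}\bigl[\chi_{,22}^2+(3+\nu)\chi_{,12}^2-2\chi_{,11}\chi_{,22}\bigr]+\sigma\int_{\xi_2>0}\bigl[\chi_{,11}^2+\chi_{,12}^2\bigr].$$
It suffices to find $\chi$, independent of $k$, that makes the first integral negative. For $\chi=\varphi(\xi_1)f(\xi_2)$, integration by parts shows that it equals
$$\int_\re\varphi^2\int_0^\infty f''^2+\int_\re\varphi'^2\,\Bigl[(1+\nu)\int_0^\infty f'^2-2f(0)f'(0)\Bigr].$$
With $f(0)=1$ and $\int f'^2$ bounded, $f'(0)$ can be made arbitrarily large. Choose $f$ so that the bracket is negative, and then $\varphi$ with $\int\varphi'^2/\int\varphi^2$ large.
\end{proof}

\begin{proposition}\label{wr}
Let $U$ be a junction field and $G=I+e_3\otimes\D U$. There is a smooth volume preserving diffeomorphism $Z$ of $\re^3$, equal to the identity outside a compact subset of $\{\xi_1>0,\ |\xi|<1\}$, such that
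$$\cG(Z):=\int_{\re^3_+}\bigl[W(\D Z\,G)-W(G)\bigr]d\xi<0 .$$
The diameter of this subset and the $C^1$ distance of $Z$ from the identity can be made arbitrarily small.
\end{proposition}
Here the integrand is taken to be zero outside the subset.
\begin{proof}
Let $Z_\eps$ be the flow of a smooth divergence free field $v$ with support in $\{\xi_1>0,\ |\xi|<1\}$, and let $v'=(\D v)v$. Then $\D Z_\eps=I+\eps\D v+\frac12\eps^2\D v'+O(\eps^3)$ and $\det\D Z_\eps=1$. With $\ga=\D U$,
$$Q(\D Z_\eps G)=|\ga|^2+2\eps B\cdot\D v+\eps^2\bigl(|\D v\,G|^2+B\cdot\D v'\bigr)+O(\eps^3).$$
For any smooth vector field $\varphi$ with such support,
$$\int_{\re^3_+}a(B-I)\cdot\D\varphi\,d\xi=\int_{\re^3_+}a\bigl(\ga\cdot\D\varphi_3+\ga\cdot\varphi_{,3}+|\ga|^2\varphi_{3,3}\bigr)d\xi=0,$$
by \eqref{aps} and integration in $\xi_3$. Apply this to $v$ and $v'$. Since $\diver v=0$ and $\diver v'=\tr((\D v)^2)$, Taylor's formula gives
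\begin{equation}\label{sv}
\cG(Z_\eps)=\eps^2\int_{\re^3_+}q(\D U,\D v)d\xi+O(\eps^3).
\end{equation}
By Lemma \ref{unb} there is a point $\xi_0$ of the free side where $\D U=ke_1$, with $k$ so large that Lemma \ref{biot} provides a field $v_0$. Put $v(\xi)=\delta v_0((\xi-\xi_0)/\delta)$. By continuity of $\D U$, the integral in \eqref{sv} is negative for small $\delta$. Now take $\eps$ small.
\end{proof}

In Problem A, $\Sigma\subset\re^2$ is a bounded Lipschitz domain, and $\cD_0\subset\partial\Sigma$ is a finite union of closed arcs of positive length. We assume that near the origin $\Sigma$ coincides with $\{x_2>0\}$, $\cD_0$ coincides with $\{x_1\le0,\ x_2=0\}$, and $g=0$.

\begin{theorem}\label{tA}
Let $t\ne0$ and $\ell>0$ be arbitrary.

(i) No deformation whose displacement is independent of $x_3$ solves Problem A.

(ii) Under Ball's hypotheses, Problem A has a continuum of minimizers.

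(iii) If in addition the material is incompressible or \eqref{Hg} holds, there are infinitely many $\ell$-periodic weak equilibria with distinct minimal periods. In particular no two of them are translates of each other.
\end{theorem}
\begin{proof}
By reflection in $x_3$ we may assume $t>0$. Let $U$ minimize $\int_\Sigma\Psi(|\D U|^2)$ subject to $U=tg$ on $\cD_0$, and let $y_0=x+Ue_3$. If $y=(\phi(x_1,x_2),\,x_3+V(x_1,x_2))$, then
$$Q(\D y)=\bigl(|\D\phi|^2-2-2\log\det\D\phi\bigr)+|\D V|^2\ge|\D V|^2 .$$
Thus $y_0$ has the least energy among the deformations in (i). Truncation shows that $U\ge0$, so $U>0$ in $\Sigma$ by the strong maximum principle. Therefore $U(r_0\xi)/r_0$ is a junction field for small $r_0$. Take $Z$ from Proposition \ref{wr}, rescale it by $r_0$ and repeat it with period $\ell$, obtaining $\tilde Z$. The map $y_0$ preserves volume and moves points only along $e_3$. Hence $E(\tilde Z\circ y_0)-E(y_0)=r_0^3\,\cG(Z)<0$, which proves (i).

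By (i), the periods of the displacement of a minimizer form a discrete group. Translating it along $e_3$ gives (ii).

Let $y_n$ be a minimizer with period $\ell/n$. It satisfies \eqref{eq} for $\ell/n$-periodic fields $v$. Averaging $v$ over translations by multiples of $\ell/n$ does not change the integral over $\Sigma\times(0,\ell)$, so \eqref{eq} holds for $\ell$-periodic $v$ as well. The minimal period of $y_n$ is positive by (i), and at most $\ell/n$. This proves (iii).
\end{proof}

\section{Pure Twists}\label{s4}

We turn to Problem B, with $0<t<1$. Let $(\vr,\theta,x_3)$ be cylindrical coordinates and $\omega$ the meridian section of $\Om$, with area element $dA$. Invariant functions on $\Om$ are also regarded as functions on $\omega$. For axisymmetric $u$ and any $\ga\perp e_\theta$,
\begin{equation}\label{ax}
b(u):=(\D u)e_\theta=\frac{e_3\times u}{\vr},\qquad b(u)\cdot e_\theta=\frac{u_\vr}{\vr},\qquad2\ga\cdot(\D^su)e_\theta=\ga\cdot\vr\D\frac{u_\theta}{\vr}.
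\end{equation}

Consider invariant functions $\psi$ that are locally in $W^{1,p}$ off the axis, up to $\partial\Om$, with $\vr\D\psi\in L^p(\Om)$. Among those equal to $tg$ on $\cD$, the convex functional $\int_\Om\Psi(|\vr\D\psi|^2)dx$ has a minimizer $\psi_t$ with $0\le\psi_t\le Ct$, by truncation and the direct method. Write
$$\ga_t=\vr\D\psi_t,\qquad a_t=\Psi'(|\ga_t|^2),\qquad m_t=a_t|\ga_t|^2,\qquad T_t=\int_\Om\Psi(|\ga_t|^2)dx .$$
Comparison with $tg$ gives $T_t\le Ct^2$, so $\int_\Om m_tdx\le Ct^2$. The Euler--Lagrange equation is
\begin{equation}\label{el}
\int_\Om a_t\ga_t\cdot\vr\D\varphi\,dx=0
\end{equation}
for all $\varphi$ in the same class that vanish on $\cD$. In view of \eqref{ax},
\begin{equation}\label{el2}
\int_\Om a_t\ga_t\cdot(\D^su)e_\theta\,dx=0\quad\text{for axisymmetric }u\in W^{1,p}\text{ with }u=0\text{ on }\cD .
\end{equation}

\begin{lemma}\label{est}
(i) The function $\psi_t$ is continuous off the axis. For $j\in\{2,p\}$ and all axisymmetric $u\in W^{1,j}(\Om)$,
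\begin{equation}\label{wt}
\int_\Om m_t|b(u)|^jdx\le Ct^2\int_\Om|\D u|^jdx .
\end{equation}

(ii) There is a solution $\psi_0$ of the linear problem ($a_t$ replaced by $1$, $\psi_0=g$ on $\cD$), positive in $\omega$, such that with $\ga_0=\vr\D\psi_0$ and $m_0=|\ga_0|^2$,
$$\ga_t/t\to\ga_0\ \text{in }L^2(\Om),\qquad m_t/t^2\to m_0\ \text{in }L^1(\Om)\qquad\text{as }t\to0 .$$
\end{lemma}
\begin{proof}
(i) For $x\in\bar\omega$ off the axis, let $B_x$ be the disc of radius $\delta\vr(x)$ about $x$, with $\delta$ small and fixed. Then $\vr$ is comparable to $\vr(x)$ on $20B_x$, and $\partial\omega$ is either absent from this disc or a nearly straight arc in it. Extend integrands by zero outside $\omega$, and denote by $\avg$ the mean with respect to area.

Let $B\subset2B_x$ be a disc of radius $r$ centred in $\bar\omega$, and $\eta$ a cut-off function between $B$ and $2B$. Test \eqref{el} with $\eta^p(\psi_t-k)$. Here $k=tg$ is always allowed, and a constant $k$ is allowed if $2B$ misses $\cD$. Young's inequality gives
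\begin{equation}\label{cac}
\avg_Bm_t\le C\avg_{2B}\Bigl[\Bigl(\frac{\vr|\psi_t-k|}{r}\Bigr)^2+\Bigl(\frac{\vr|\psi_t-k|}{r}\Bigr)^p\Bigr]+Ct^2 .
\end{equation}
Taking $B=2B_x$ and $k=tg$, we obtain $\avg_{2B_x}m_t\le Ct^2$.

For smaller discs, let $k$ be the mean of $\psi_t$ on $2B\cap\omega$ if $2B$ misses $\cD$. Otherwise let $k=tg$, and note that $3B$ contains an arc of $\cD$ of length $r$. In two dimensions, the Sobolev--Poincar\'e inequality bounds the $L^j$ norm by the $L^{j/2}$ norm of the gradient, for $j\ge2$. So \eqref{cac} yields
$$\avg_Bm_t\le C\Bigl(\avg_{10B}m_t^{1/2}\Bigr)^2+Ct^2$$
for all discs with $10B\subset2B_x$, wherever they are centred. Gehring's lemma (\citet[Chapter V, Proposition 1.1]{gi}) provides $\lambda>1$, independent of $x$ and $t$, such that
\begin{equation}\label{geh}
\Bigl(\avg_{B_x}m_t^\lambda\Bigr)^{1/\lambda}\le Ct^2 .
\end{equation}
As $p\lambda>2$, $\psi_t$ is continuous off the axis.

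The invariant function $f=|e_3\times u|=\vr|b(u)|$ satisfies $f\le\vr|\D u|$ and $|\D f|\le|\D u|$. By H\"older's inequality, \eqref{geh} and the planar embedding of $W^{1,j}$ in $L^{j\lambda/(\lambda-1)}$,
$$\int_{B_x}m_tf^jdA\le Ct^2\int_{2B_x}\bigl(f^j+\vr^j|\D f|^j\bigr)dA\le Ct^2\vr(x)^j\int_{2B_x}|\D u|^jdA .$$
Multiply by $\vr(x)^{1-j}$ and sum over a covering of $\omega$ by discs $B_x$ whose doubles have bounded overlap. This gives \eqref{wt}.

(ii) Along a subsequence, $\psi_t/t$ converges weakly to a bounded $\psi_0\ge0$ with $\psi_0=g$ on $\cD$, and $\ga_t/t\rightharpoonup\ga_0$ in $L^2$. By \eqref{am}, $(a_t-1)\ga_t/t\to0$ in $L^1$. So \eqref{el2} passes to the limit for smooth $u$. By Lemma \ref{den},
$$\int_\Om\ga_0\cdot(\D^su)e_\theta\,dx=0\quad\text{for all axisymmetric }u\in H^1_\cD .$$
Testing with $e_3\times x$ times the difference of two such limits shows that $\psi_0$ is unique, so the whole family converges. Now take $u=(\psi_0-g)\,e_3\times x$ here, and $\varphi=\psi_t-tg$ in \eqref{el}:
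$$t^{-2}\int_\Om m_tdx=\int_\Om a_t\frac{\ga_t}{t}\cdot\vr\D g\,dx\to\int_\Om\ga_0\cdot\vr\D g\,dx=\int_\Om|\ga_0|^2dx .$$
Since $m_t\ge|\ga_t|^2$, both strong convergences follow. Finally $\diver(\vr^3\D\psi_0)=0$ in the connected set $\omega$, and $\psi_0\not\equiv0$. Hence $\psi_0>0$ there.
\end{proof}

Let $x_*\in\partial\omega$ be the point that generates $\Gamma$, and $\vr_*=\vr(x_*)$. By the Riemann mapping theorem and its smoothness up to the boundary, there is a smooth angle preserving chart $X$ of $\bar\omega$ near $x_*$, defined on the closure of some $B^+_{r_0}$. We arrange that $X(0)=x_*$, that $\D X(0)$ is an isometry, and that the clamped and free sides are mapped into $\cD\cap\{g=0\}$ and $\cL$, respectively. In this chart $U^t=\vr_*\psi_t\circ X$ minimizes
$$\int_{B^+_{r_0}}f(\xi,\D U)d\xi,\qquad f(\xi,P)=\beta(\xi)\Psi(\alpha(\xi)|P|^2),$$
among functions that vanish on the clamped side and agree with $U^t$ near the semicircle. Here $\alpha$, $\beta$ are smooth and positive, with $\alpha(0)=1$ and $\beta(0)=\vr_*$. Let
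$$M_t(s)=\int_{B_s^+}m_t\circ X\,d\xi .$$

\begin{lemma}\label{con}
There is $c_1>0$ such that $M_t(s)\ge c_1t^2s$ for all small $t$ and all $s\in(0,r_0]$.
\end{lemma}
\begin{proof}
We use the conservation law for the Eshelby tensor, as in the $J$-integral of \cite{ri}. For $\zeta\in C_c^\infty(\{|\xi|<r_0\})$ define
$$\cJ_t(\zeta)=\int_{B^+_{r_0}}\bigl[f\zeta_{,1}-U^t_{,1}\,f_P\cdot\D\zeta+f_{\xi_1}\zeta\bigr]d\xi,$$
with $f$ and its derivatives evaluated at $(\xi,\D U^t)$. If $\zeta$ vanishes near $0$, the maps $\xi\mapsto\xi+\eps\zeta e_1$ preserve the half-disc and both sides of its diameter. Then $\cJ_t(\zeta)$ is the first variation of the energy under these maps, so it vanishes.

Fix a radial $\zeta$ equal to $1$ near $0$, and let $\zeta_s(\xi)=\zeta(r_0\xi/s)$. It follows that
\begin{equation}\label{J}
\cJ_t(\zeta)=\cJ_t(\zeta_s)\le\frac Cs\,M_t(s).
\end{equation}
Define $\cJ_0$ in the same way, using $\alpha\beta|P|^2$ and $U^0=\vr_*\psi_0\circ X$. The integrands in $\cJ_t$ are bounded by multiples of $m_t\circ X$, so Lemma \ref{est}(ii) gives $t^{-2}\cJ_t\to\cJ_0$. In particular $\cJ_0(\zeta)=\cJ_0(\zeta_s)$. It remains to show that this number is positive.

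Using complex notation, let $\tilde U(z)=U^0(z^2)$ for $z$ in a quarter disc. Reflect it evenly across the real axis and oddly across the imaginary axis. By conformal invariance, the result solves $\diver(\tilde\beta\D\tilde U)=0$ in a disc, with $\tilde\beta$ positive and Lipschitz. It is therefore $C^1$, and it is positive for $\mathrm{Re}\,z>0$. Hopf's lemma gives $\D\tilde U(0)=(K_0,0)$ with $K_0>0$. Consequently
$$\D U^0=\tfrac12K_0\,r^{-1/2}\bigl(\cos\tfrac\vartheta2,\ \sin\tfrac\vartheta2\bigr)+o(r^{-1/2}).$$
Letting $s\to0$ in $\cJ_0(\zeta_s)$, we find
$$\cJ_0(\zeta)=\frac{\vr_*K_0^2}{4}\int_0^{r_0}\!\!\int_0^\pi\zeta'(r)\bigl(\cos\vartheta-2\cos^2\tfrac\vartheta2\bigr)d\vartheta\,dr=\frac{\pi\vr_*K_0^2}{4}>0 .$$
The result follows from \eqref{J}.
\end{proof}

\begin{lemma}\label{blow}
For small $t$ there are radii $s_t$ with $c_1t^2\le s_t\le Ct$ and the following property. Every sequence $t\to0$ has a subsequence along which $U_t(\xi)=U^t(s_t\xi)/s_t$ converges strongly in $W^{1,p}(B_1^+)$ to a junction field.
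\end{lemma}
\begin{proof}
Let $s_t$ be the largest $s\in(0,r_0]$ with $M_t(s)\ge s^2$. Lemma \ref{con} and the bound $M_t(r_0)\le Ct^2$ give $c_1t^2\le s_t\le Ct$. For small $t$, maximality implies
\begin{equation}\label{nor}
M_t(s_t)=s_t^2,\qquad M_t(2s_t)\le4s_t^2 .
\end{equation}
As $U_t$ vanishes on the clamped side, it is bounded in $W^{1,p}(B_2^+)$. Let $U\ge0$ be a weak limit, and let $A_t(\xi,P)=f_P(s_t\xi,P)$. Test the equation for $U_t$ with $\eta(U_t-U)$, where $\eta$ is a cut-off function between the discs of radii $1$ and $2$. By \eqref{gr},
\begin{align*}
c\int\eta|\D U_t-\D U|^p&\le\int\eta\bigl[A_t(\D U_t)-A_t(\D U)\bigr]\cdot\D(U_t-U)\\
&=-\int(U_t-U)A_t(\D U_t)\cdot\D\eta-\int\eta A_t(\D U)\cdot\D(U_t-U).
\end{align*}
Both terms tend to $0$. Indeed $U_t\to U$ in $L^p$, while in $L^{p/(p-1)}$ the fields $A_t(\D U_t)$ are bounded and the fields $A_t(\D U)$ converge strongly. Thus $U_t\to U$ in $W^{1,p}(B_1^+)$, and $U$ satisfies \eqref{aps}. By \eqref{nor}, $\int_{B_1^+}\Psi'(|\D U|^2)|\D U|^2d\xi=1$, so $U\not\equiv0$.
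\end{proof}

\section{The Torsion Problem}\label{s5}

Let $E_{\rm ax}(t)$ be the infimum of $E$ over the axisymmetric deformations that satisfy the boundary condition of Problem B.

\begin{theorem}\label{main}
Let $W$ be of generalized neo-Hookean type, and let $\Om$, $\cD$ and $g$ be as in Section \ref{s2}. There are $c,t_0>0$ such that, whenever $0<|t|<t_0$, some continuous injective deformation $y_t$ satisfies the boundary condition of Problem B and
\begin{equation}\label{gap}
E(y_t)\le E_{\rm ax}(t)-ct^4 .
\end{equation}
In particular, no minimizer is axisymmetric. Under Ball's hypotheses, Problem B has a continuum of minimizers for each such $t$, whether or not interpenetration is prohibited.
\end{theorem}

\begin{proof}
By reflection in a meridian plane we may assume $t>0$.

\medskip\noindent{\bf Step 1.} We factor out the pure twist $\tau_t(x)=R_{\psi_t(x)}x$. By Lemma \ref{est}(i) it is a homeomorphism of $\bar\Om$. It preserves volume, maps $\cD$ onto itself and satisfies the boundary condition. With $G_t=I+e_\theta\otimes\ga_t$ we have
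$$\D\tau_t=R_{\psi_t}G_t=(G_t\circ\tau_t)R_{\psi_t},\qquad E(\tau_t)=T_t .$$
For a smooth orientation preserving diffeomorphism $\Phi$ of $\re^3$, isotropy and a change of variables give
\begin{equation}\label{fac}
E(\Phi\circ\tau_t)=\int_\Om W(\D\Phi\,G_t)dx .
\end{equation}

Conversely, let $y$ be any axisymmetric deformation that satisfies the boundary condition, and put $\Phi=R_{-\psi_t}y$. This map is axisymmetric and equals the identity on $\cD$. Its gradient is $R_{-\psi_t}(\D y-b(y)\otimes\ga_t)$, which lies in $L^p$ by \eqref{wt}. Also $\D y=R_{\psi_t}\D\Phi\,G_t$, so $E(y)$ is again the right side of \eqref{fac}.

For axisymmetric $\Phi=x+u$, write $b=b(u)$. Since $\det G_t=1$, expanding $|\D\Phi+(e_\theta+b)\otimes\ga_t|^2$ gives $Q(\D\Phi\,G_t)=|\ga_t|^2+\Delta$, where
\begin{equation}\label{Del}
\Delta=Q(\D\Phi)+4\ga_t\cdot(\D^su)e_\theta+2b\cdot(\D u)\ga_t+|\ga_t|^2\Bigl(\frac{2u_\vr}{\vr}+|b|^2\Bigr).
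\end{equation}
The Poynting effect will be described by
$$\cI(w)=\int_\Om\Bigl[2|\D^sw|^2+\frac\kappa2(\diver w)^2+2m_0\frac{w_\vr}{\vr}\Bigr]dx .$$
Let $\mu$ be its infimum over axisymmetric $w\in H^1_\cD$, subject to $\diver w=0$ in the incompressible case. By Fatou's lemma, \eqref{wt} holds with $m_0$ in place of $m_t/t^2$. Hence the last term of $\cI$ is a bounded linear functional, and $\mu$ is finite by Korn's inequality.

\medskip\noindent{\bf Step 2.} We show that
\begin{equation}\label{lb}
E_{\rm ax}(t)\ge T_t+\mu t^4+o(t^4).
\end{equation}
Since $\tau_t$ is axisymmetric, it suffices to consider axisymmetric deformations $y$, one for each $t$, with $E(y)\le T_t$. Define $\Phi$, $u$ and $b$ as in Step 1, and let
$$N=\int_\Om\bigl[a_tQ(\D\Phi)+H(\det\D\Phi)\bigr]dx .$$
By convexity, $\Psi(|\ga_t|^2+\Delta)\ge\Psi(|\ga_t|^2)+a_t\Delta$. After multiplication by $a_t$, all terms of \eqref{Del} but the first are integrable, by \eqref{wt}. The second has integral zero, by \eqref{el2}. Therefore $N$ is finite and
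\begin{equation}\label{l1}
E(y)-T_t\ge N+2\int_\Om m_t\frac{u_\vr}{\vr}dx-2\int_\Om a_t|\ga_t||b||\D u|dx .
\end{equation}
Lemma \ref{rig} and \eqref{wt} give
\begin{equation}\label{l2}
\int_\Om|\D u|^2dx\le CN,\qquad\int_\Om m_t|b|^2dx\le Ct^2N,\qquad\int_\Om m_t|b|dx\le Ct^2N^{1/2}.
\end{equation}

We estimate the last integrand in \eqref{l1}. Where $|\ga_t|\le1$, it is at most $Cm_t^{1/2}|b||\D u|$. Where $|\ga_t|>1$, we use $|\D u|\le3+Q(\D\Phi)^{1/2}$, which follows from \eqref{Qd}, to bound it by
$$3m_t|b|+\bigl(a_tQ(\D\Phi)\bigr)^{1/2}m_t^{1/2}|b| .$$
By Lemma \ref{est}(ii), $m_t/t^2$ converges in $L^1$ and the volume of $\{|\ga_t|>1\}$ tends to $0$. So $\eta_t^2:=t^{-2}\int_{\{|\ga_t|>1\}}m_tdx\to0$. The Cauchy--Schwarz inequality and \eqref{l2} now give
\begin{equation}\label{l3}
E(y)-T_t\ge(1-Ct)N-C\eta_tt^2N^{1/2}+2\int_\Om m_t\frac{u_\vr}{\vr}dx .
\end{equation}
The left side is nonpositive and $|u_\vr/\vr|\le|b|$. Hence \eqref{l2} implies $N\le Ct^4$.

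Thus $w_t=u/t^2$ is bounded in $H^1_\cD$. Any sequence $t\to0$ has a subsequence along which $w_t\rightharpoonup w$, with $w$ axisymmetric. Since
$$\int_\Om\Bigl|\frac{m_t}{t^2}-m_0\Bigr||b(w_t)|dx\le\Bigl\|\frac{m_t}{t^2}-m_0\Bigr\|_1^{1/2}\Bigl(\int_\Om\Bigl(\frac{m_t}{t^2}+m_0\Bigr)|b(w_t)|^2dx\Bigr)^{1/2}\to0,$$
the last term of \eqref{l3}, divided by $t^4$, tends to $2\int_\Om m_0w_\vr/\vr\,dx$.

Let $S_t=\{|\D u|\le t\}$. The volume of its complement tends to $0$, so $1_{S_t}\D w_t\rightharpoonup\D w$ in $L^2$. On $S_t$,
$$Q(\D\Phi)=2|\D^su|^2+O(t|\D u|^2),\qquad\det\D\Phi=1+\diver u+O(t|\D u|).$$
In the incompressible case this gives $\diver w=0$. Otherwise it gives $H(\det\D\Phi)=\frac\kappa2(\diver u)^2+o(|\D u|^2)$ on $S_t$. Using $a_t\ge1$ and weak lower semicontinuity in \eqref{l3}, we obtain
$$\liminf t^{-4}(E(y)-T_t)\ge\cI(w)\ge\mu .$$
This proves \eqref{lb}.

\medskip\noindent{\bf Step 3.} We show that the bound \eqref{lb} is nearly attained by modifying the twist only away from $\Gamma$. Let $w\in C_c^\infty(\re^3\setminus\cD)$ be axisymmetric, and divergence free near $\bar\Om$ in the incompressible case. By Lemma \ref{den}, $\cI(w)$ can be made arbitrarily close to $\mu$. Let $\Phi_t=x+u$ be the flow of $w$ at time $t^2$. It is axisymmetric, and $u=t^2w+O(t^4)$ in $C^1$. In the incompressible case it preserves volume on $\Om$ for small $t$.

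Now $|\Delta|\le C(t^4+t^2|\ga_t|+t^2|\ga_t|^2)$ in \eqref{Del}, so \eqref{gr} implies
$$\bigl|\Psi(|\ga_t|^2+\Delta)-\Psi(|\ga_t|^2)-a_t\Delta\bigr|\le C(t^8a_t+t^4m_t).$$
The right side has integral $O(t^6)$. To integrate $a_t\Delta$, use \eqref{el2} and Lemma \ref{est}(ii), and note that $a_t\to1$ and $a_t\ga_t\to0$ in $L^1$ by \eqref{am}. Expanding $Q(\D\Phi_t)$ and $H(\det\D\Phi_t)$ as in Step 2, we find
\begin{equation}\label{ub}
E(\Phi_t\circ\tau_t)=T_t+t^4\cI(w)+o(t^4).
\end{equation}

\medskip\noindent{\bf Step 4.} We lower the energy by wrinkling the surface along $\Gamma$. Given a sequence $t\to0$, pass to a subsequence as in Lemma \ref{blow}, with limit $U$. Take $Z$ from Proposition \ref{wr}. Let $O$ be the orthogonal tensor with columns $X_{,1}(0)$, $X_{,2}(0)$ and $e_\theta(x_*)$, and define
$$Z_t(x)=x_*+s_tO\,Z\bigl(O^T(x-x_*)/s_t\bigr).$$
This is a volume preserving diffeomorphism of $\re^3$, equal to the identity outside the ball of radius $s_t$ about $x_*$. Parametrize $\bar\Om$ near $x_*$ by
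$$x(\xi)=R_{s_t\xi_3/\vr_*}X(s_t\xi_1,s_t\xi_2),\qquad\xi_2\ge0 .$$
The maps $\xi\mapsto O^T(x(\xi)-x_*)/s_t$ converge to the identity in $C^1$ on bounded sets. As $Z$ moves only points of a compact subset of $\{\xi_1>0\}$, it follows that $Z_t$ fixes $\cD$ pointwise for small $t$. Moreover, uniformly for $|\xi|<1$,
$$O^Te_\theta(x(\xi))\to e_3,\qquad O^T\ga_t(x(\xi))=(I+o(1))\D U_t(\xi_1,\xi_2).$$
Since $\D U_t\to\D U$ strongly in $L^p$, and $W$ has growth of order $p$ on tensors of determinant $1$, a change of variables gives
\begin{equation}\label{one}
\int_\Om\bigl[W(\D Z_t\,G_t)-W(G_t)\bigr]dx=s_t^3\bigl(\cG(Z)+o(1)\bigr).
\end{equation}

Let $n_t=\lfloor\vr_*/s_t\rfloor$. Conjugate $Z_t$ by the rotations through the multiples of $2\pi/n_t$, and let $Y_t$ be the composition of these $n_t$ maps. They act on disjoint balls, and by symmetry each contributes the amount \eqref{one}. For small $t$ these balls also miss the support of $w$. Hence
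$$y_t=\Phi_t\circ Y_t\circ\tau_t$$
is continuous and injective, satisfies the boundary condition, and by \eqref{fac}, \eqref{ub} and \eqref{one},
$$E(y_t)=T_t+t^4\cI(w)+o(t^4)+\vr_*s_t^2\bigl(\cG(Z)+o(1)\bigr).$$
Recall that $s_t\ge c_1t^2$, and put $c_2=-\vr_*c_1^2\cG(Z)>0$. This number does not depend on $w$. Choosing $w$ with $\cI(w)<\mu+c_2/2$ and using \eqref{lb}, we conclude that
$$\liminf t^{-4}\bigl(E_{\rm ax}(t)-E(y_t)\bigr)\ge c_2/2$$
along the subsequence. If \eqref{gap} failed for every choice of $c$ and $t_0$, there would be a sequence $t\to0$ with no such subsequence. This proves \eqref{gap}.

\medskip\noindent{\bf Step 5.} The deformation $y_t$ is a diffeomorphism composed with the volume preserving map $\tau_t$, so $\int_\Om\det\D y_tdx=|y_t(\Om)|$. Therefore \eqref{gap} shows that no minimizer $y$ is axisymmetric, with or without the constraint against interpenetration. Each map $x\mapsto R_\theta y(R_{-\theta}x)$ is also a minimizer. The angles for which it equals $y$ form a closed proper subgroup of the circle, which is finite. So these maps form a continuum of distinct minimizers. Under Ball's hypotheses at least one minimizer exists, and the proof is complete.
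\end{proof}

\section{Remarks and Examples}\label{s6}

\subsection{Implications}
The failure of the implicit function theorem at a junction is more than a defect of the method. In Problem B, no interval of small loads carries a unique minimizer. Any construction that respects the symmetry of the data, such as a perturbation series or a Newton iteration started from the natural state, can only produce axisymmetric deformations. By \eqref{gap}, these are never minimizers. Steps 2 and 3 show that $E_{\rm ax}(t)=T_t+\mu t^4+o(t^4)$, so the discrepancy is at least of the order of the Poynting correction.

\subsection{Stored Energy Examples}
Up to a constant factor, the incompressible case of Definition \ref{mat} includes the following.
\begin{itemize}
\item The neo-Hookean material, with $\Psi(s)=s$ and $p=2$.
\item The power-law materials of \cite{kn}, with $\Psi'(s)=(1+ks/n)^{n-1}$, $k>0$, $n\ge1$ and $p=2n$.
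\item Every nonlinear polynomial in $|F|^2$ with nonnegative coefficients, such as the five-term Arruda--Boyce energy. Here $p\ge4$, so Ball's hypotheses hold.
\end{itemize}
A compressible example that satisfies Ball's hypotheses is $W=Q+\eps Q^2$, for any $\eps>0$. The energy $|F|^2/2+(\det F)^{-k}/k$, $k>0$, whose planar version is discussed by \cite{ro}, is also covered after normalization, with $p=2$ and $H(J)=2\log J+2(J^{-k}-1)/k$. When $2\le p\le3$ we do not assert that minimizers exist. Theorem \ref{main} then says that there are either none or a continuum.

\subsection{The Partition Condition}
Let $\Om$ be the unit ball centred at $-de_3$, with $d>1$ and outward normal $n$. Let $\cD$ be the cap where $n_3\le1/d$. Then $x\cdot n=1-dn_3$ is nonnegative on $\cD$ and negative on $\cL$, which is the Partition Condition of \cite{ro}. Take $W=Q+Q^2$. At $t=0$ the identity is the only minimizer, and by \citet[Proposition 3.5]{ro} it is also the only classical equilibrium. For any $g$ as in Section \ref{s2} and every small $t\ne0$, Theorem \ref{main} gives a continuum of minimizers, all of them weak equilibria. Thus the hypotheses that ensure uniqueness for homogeneous data do not ensure it for minimizers with smooth data arbitrarily close by.

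\subsection{Scope of the Results}
The form of $W$ is used in an essential way: anti-plane shear of these materials causes no in-plane stress, so the field near the junction solves a scalar equation. The proof does not cover Mooney--Rivlin materials, and we make no claim about them. We have not determined the shape or regularity of the minimizers; the wrinkles of Step 4 serve only for comparison. Finally, their wavelength $s_t$ tends to zero with the load. Our conclusions concern classical elasticity, which has no intrinsic length, and may change if surface energy is added.

\end{document}
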